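\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\kn{{\mathcal N}}
\def\kt{{\mathcal T}}
\def\ku{{\mathcal U}}
\def\bd{{\boldsymbol{d}}}
\def\bk{{\boldsymbol{k}}}
\def\bone{{\boldsymbol{1}}}
\def\wt{\operatorname{wt}}

\title{The growth rate of the maximal number of Nash equilibria}
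\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{91A06, 91A10, 14P10, 14P25, 52B05}

\begin{document}

\begin{abstract}
A generic game in which each of $n$ players has $d$ pure strategies has finitely many Nash equilibria. Fix $n\ge 3$ and let $d$ grow. By [McKelvey--McLennan 1997], the largest possible number of totally mixed equilibria is $(n-1)^{nd-o(d)}$. Adding the B\'ezout numbers of all supports bounds the number of all equilibria by $n^{nd}$ [Vidunas 2017]. The gap is a question of real algebraic geometry: how many solutions on the boundary of the strategy space can satisfy the equilibrium inequalities at the same time?

For every $n\ge 3$, we construct open sets of games with at least $(n-\frac12)^{nd-o(d)}$ Nash equilibria. For three players, this raises the exponential rate from $8^d$ to $15.625^d$. We then show that the optimal base is $n-o(1)$ as $n\to\infty$. Thus the B\'ezout bound gives the correct growth rate up to an error that vanishes with the number of players. For two players, it is known to be far from correct because of the Upper Bound Theorem for polytopes.
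\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Almost every finite game in normal form has finitely many Nash equilibria \cite{Har73}. How large can their number be in a given format $\bd=(d_1,\dots,d_n)$? For \emph{totally mixed} equilibria, the answer is due to McKelvey and McLennan \cite{MM97}. These equilibria solve a multilinear system, and all of its complex solutions can lie in the product of the open probability simplices. Abo, Portakal and Sodomaco \cite{APS26} call the solution scheme the \emph{Nash equilibrium scheme}, and the locus of games for which it degenerates the \emph{Nash discriminant variety}. Neuhaus, Portakal, Sodomaco and Tung \cite{NPST26} found the components of this variety and their degrees. They point out that the passage from this complex geometry to actual equilibria calls for other methods.

The difference matters most when we count equilibria of all supports. Each support has its own Nash equilibrium scheme. A real point of it is an equilibrium of the whole game only if its probabilities are positive and no unused strategy is profitable. One has to enforce these inequalities on exponentially many faces at once, using polynomially many payoffs. Let $\mu_n(d)$ be the maximal number of Nash equilibria of a generic $n$-player game of format $(d,\dots,d)$, and define the \emph{growth rate}
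\[
    \gamma_n\coloneqq\liminf_{d\to\infty}\mu_n(d)^{1/(nd)}\,.
\]
The totally mixed equilibria of \cite{MM97} give $\gamma_n\ge n-1$. Vidunas \cite[Section 5]{Vid17} added the B\'ezout numbers of all supports, which gives $\gamma_n\le n$.

For two players, neither bound is correct. Von Stengel \cite{vS99} used cyclic polytopes to prove $\gamma_2\ge(1+\sqrt2)^{1/2}>1.55$. Keiding \cite{Kei97} applied McMullen's Upper Bound Theorem \cite{McM70}, which yields $\gamma_2\le(27/4)^{1/4}<1.62$. See \cite{ITvS25,ITvS26} for recent work on small and non-square formats. For many players with two strategies each, Hertling and Vuji\'c \cite{HV26} realized more than half of Vidunas's bound. For a fixed number $n\ge3$ of players, we know of no earlier improvement on $n-1\le\gamma_n\le n$. Our two results are the following.

\begin{theorem*}[Three or more players, Theorem~\ref{thm: half}]
For every $n\ge3$, we have $\gamma_n\ge n-\frac12$. In particular, generic games of format $(d,d,d)$ can have $15.625^{\,d-o(d)}$ Nash equilibria.
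\end{theorem*}

\begin{theorem*}[Asymptotics of the growth rate, Theorem~\ref{thm: sharp}]
There is an absolute constant $C$ such that, for every $n\ge 3$,
\[
    n-C\,n^{-1/23}\log n\ \le\ \gamma_n\ \le\ n\,.
\]
\end{theorem*}

The two classical bounds differ by a factor of roughly $e^d$ when $n$ is large. The first theorem recovers more than half of the gap on the logarithmic scale for every $n\ge3$. The second recovers all of it in the limit (Corollary~\ref{cor: ratio}). In both, $d\to\infty$ with $n$ fixed, and each player leaves a positive fraction of the strategies unused at the equilibria that we count. We do not determine $\gamma_n$ exactly for any single $n$.

Let us explain the difficulty. In the games of \cite{MM97} and \cite{HV26}, each indifference equation is a product of linear forms. Once we select a vanishing factor in each equation, a player's strategy is confined to a linear space. This space meets the simplex in a polytope with at most $d$ facets. In the range of dimensions relevant here, the Upper Bound Theorem allows only an exponentially small fraction of the supports to occur among its vertices. With three or more players, however, one opponent can bend the set in which another one moves. A line meets only two facets of a simplex, whereas a conic can meet all of them. The task is to bend enough while giving up few solutions.

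Section~\ref{sec: systems} reduces the problem to finding a single finite \emph{system} of equations with complementarity conditions. Encoding polynomial systems in games goes back at least to Datta's universality theorem \cite{Dat03}. Here we also need to track how many solutions the encoding can produce, and we do so with a \emph{weight}. The factorization argument behind this is a variant of the product construction of \cite{MM97}. In Section~\ref{sec: conics}, a chain of conics proves the first theorem. In Section~\ref{sec: many}, the opponents of a player identify that player's unused strategies by group testing \cite{KS64}, and then steer the player to the corresponding face. This proves the second theorem. Both constructions use degenerations with a large parameter, in the spirit of Viro's method \cite{Stu94}.

\section{Preliminaries}\label{sec: prelim}

Write $[k]\coloneqq\{1,\dots,k\}$. We fix $n\ge3$ and index the players by $\kn\coloneqq\bZ/n\bZ=\{0,\dots,n-1\}$, since our games are assembled cyclically. Player $i$ chooses a mixed strategy $\pi^{(i)}=(\pi^{(i)}_1,\dots,\pi^{(i)}_{d_i})$ in the probability simplex. The expected payoff $f^{(i)}_k$ of the pure strategy $k$ is a multilinear form in the vectors $\pi^{(j)}$ with $j\ne i$, and every collection of such real forms defines a game. A \emph{Nash equilibrium} is a profile at which $\pi^{(i)}_k>0$ implies $f^{(i)}_k=\max_\ell f^{(i)}_\ell$. The \emph{Nash equilibrium scheme} is the subscheme of $\prod_i\mathbb P^{d_i-1}$ cut out by the differences $f^{(i)}_1-f^{(i)}_k$.

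\begin{definition}
A Nash equilibrium is \emph{regular} if every unused pure strategy is strictly worse than the used ones, and the equilibrium is a reduced isolated point of the Nash equilibrium scheme of the game restricted to its support. We let $\mu_n(d)$ be the largest number of regular equilibria of a game of format $(d,\dots,d)$.
\end{definition}

Regular equilibria survive small changes of the payoffs by the implicit function theorem. Outside a closed set of measure zero, all equilibria of a game are regular \cite{Har73}. Hence this definition agrees with the one in the introduction. Adding strictly dominated strategies shows that $\mu_n(d)$ is nondecreasing in $d$.

By \cite{MM97}, the maximal number of regular totally mixed equilibria in format $\bd$ is the coefficient $c(\bd)$ of $\prod_i h_i^{d_i-1}$ in $\prod_i(\sum_{j\ne i}h_j)^{d_i-1}$. In particular, $c(\bd)\le\prod_i(n-1)^{d_i-1}$. Distributing each exponent $d-1$ almost evenly among the other players, in a cyclically symmetric way, shows that $c(d,\dots,d)=(n-1)^{nd-O(\log d)}$ for fixed $n$. Summing over supports as in \cite{Vid17} gives
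\begin{equation}\label{eq: upper bound}
    \mu_n(d)\le\sum_{\bk\in[d]^n}c(\bk)\prod_{i}\binom{d}{k_i}\le\Big(\sum_{k=1}^d\binom dk(n-1)^{k-1}\Big)^{n}\le n^{nd}\,.
\end{equation}

We will use two elementary facts many times.

\begin{lemma}\label{lem: multinomial}
Let $w_1,\dots,w_r$ be positive integers with sum $w$, and suppose that the numbers $D_k\coloneqq Dw_k/w$ are positive integers. Then
\[
    \binom{D}{D_1,\dots,D_r}\prod_{k=1}^r w_k^{D_k}\ge\frac{w^D}{(D+1)^{r-1}}\,.
\]
\end{lemma}
\begin{proof}
The multinomial expansion of $(w_1+\dots+w_r)^D$ has at most $(D+1)^{r-1}$ terms. The left-hand side is the largest of them, because $D_k!/a!\le D_k^{D_k-a}$ for every integer $a\ge0$.
\end{proof}

We call a real polynomial $F(X)$ \emph{normalized} if $F(0)=1$.

\begin{lemma}\label{lem: factorization}
Let $D=D_1+\dots+D_r$. Consider the map $(F_1,\dots,F_r)\mapsto F_1\cdots F_r$ from tuples of normalized polynomials with $\deg F_k\le D_k$ to normalized polynomials of degree at most $D$. A polynomial with $D$ distinct real roots has exactly $\binom{D}{D_1,\dots,D_r}$ preimages, and the differential of the map is invertible at each of them.
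\end{lemma}
\begin{proof}
The preimages correspond to the ways of distributing the roots. Suppose that $\sum_k\dot F_k\prod_{j\ne k}F_j=0$ for a tangent vector $(\dot F_k)$. The factors are pairwise coprime, so $F_k$ divides $\dot F_k$. Since $\deg\dot F_k\le D_k=\deg F_k$ and $\dot F_k(0)=0$, we get $\dot F_k=0$.
\end{proof}

\section{From systems to games}\label{sec: systems}

\subsection{Systems and their weights}

It is convenient to allow variables that are shared by several players, and equations that involve only a few players.

\begin{definition}\label{def: system}
A \emph{system} $\Sigma$ consists of the following data.
\begin{enumerate}
    \item Finitely many real \emph{variables}. Each variable $u$ has a nonempty \emph{seat} $\Gamma(u)\subseteq\kn$.
    \item For each player $i$, a finite set $\kt_i$ of \emph{sites}. Each $t\in\kt_i$ carries a further real unknown $s_t$, its \emph{slack}, and an affine form $\xi_t$ in the variables with seat $\{i\}$.
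    \item As many \emph{equations} as there are variables in (1). Each equation $e$ has a nonempty \emph{scope} $\Gamma(e)\subsetneq\kn$ and reads $\varphi_e=\sum_tc_{e,t}s_t$ with $c_{e,t}\in\bR$. Here $\varphi_e$ is a real polynomial, and each of its monomials is a possibly empty product of variables whose seats are pairwise disjoint subsets of $\Gamma(e)$. For $t\in\kt_i$, we require $c_{e,t}=0$ unless $\Gamma(e)=\kn\setminus\{i\}$.
\end{enumerate}
A \emph{solution} is a real point that satisfies the equations and
\[
    \xi_ts_t=0\,,\qquad \xi_t+s_t>0\qquad\text{for every site $t$.}
\]
It is \emph{regular} if the equations, together with $\xi_ts_t=0$, have invertible Jacobian there. The number of regular solutions is denoted by $N(\Sigma)$; it is finite by B\'ezout's theorem.
\end{definition}

Sites will become pure strategies, with $\xi_t$ proportional to a probability and $s_t$ to a payoff deficit. Accordingly, we call $t$ \emph{unused} at a solution if $\xi_t=0$. To check regularity, we may set $s_t=0$ at the used sites and impose $\xi_t=0$ at the unused ones.

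\begin{definition}\label{def: weight}
The \emph{weight} of a system $\Sigma$ is
\[
    \wt(\Sigma)\coloneqq N(\Sigma)\cdot\frac{\prod_u|\Gamma(u)|}{\prod_e|\Gamma(e)|}\,,
\]
where $u$ runs over the variables in (1) and $e$ over the equations in (3).
\end{definition}

\begin{lemma}\label{lem: game}
Suppose that all seats of $\Sigma$ have one element and all scopes have $n-1$ elements. Suppose also that, for each $i$, there are exactly $d-1$ variables with seat $\{i\}$, exactly $d-1$ sites in $\kt_i$, and exactly $d-1$ equations with scope $\kn\setminus\{i\}$. Then $\mu_n(d)\ge N(\Sigma)$.
\end{lemma}
\begin{proof}
Regular solutions persist under small changes of the coefficients. We may therefore assume, for each $i$, that the forms $(\xi_t)_{t\in\kt_i}$ are affine coordinates on the space of variables with seat $\{i\}$, and that the square matrix $(c_{e,t})$ with $\Gamma(e)=\kn\setminus\{i\}$ and $t\in\kt_i$ is invertible. The equations are then equivalent to $s_t=\psi_t$ for all sites $t$. For $t\in\kt_i$, the polynomial $\psi_t$ is affine in the coordinates of each player $j\ne i$ and does not involve those of player $i$.

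Identify $\kt_i$ with $\{2,\dots,d\}$ and substitute $\xi_t=\pi^{(i)}_t/\pi^{(i)}_1$. Define a game by the multilinear forms
\[
    f^{(i)}_1\coloneqq0\,,\qquad f^{(i)}_t\coloneqq-\psi_t\prod_{j\ne i}\pi^{(j)}_1\quad\text{for }t\in\kt_i\,.
\]
A solution of $\Sigma$ has $\xi_t\ge0$ for all $t$, so it determines a profile with all $\pi_1^{(i)}>0$. At this profile, used strategies have payoff zero and unused strategies have negative payoff. Distinct solutions give distinct equilibria, and regular solutions give regular equilibria.
\end{proof}

\subsection{Splitting seats and merging scopes}

The next two operations move a system toward the shape required in Lemma~\ref{lem: game}. Each loses at most a polynomial factor in the weight.

\begin{lemma}\label{lem: split}
Let $u_1,\dots,u_D$ be variables of $\Sigma$ with a common seat $\Gamma$, where $|\Gamma|\ge2$ divides $D$. One can replace them by $D/|\Gamma|$ variables with seat $\{j\}$ for each $j\in\Gamma$, keeping all sites and scopes, so that the new system $\Sigma'$ satisfies $\wt(\Sigma')\ge(D+1)^{-n}\wt(\Sigma)$.
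\end{lemma}
\begin{proof}
Let $\Phi\coloneqq\prod_{a=1}^D(1+aX)$. For $j\in\Gamma$, let $G_j$ be a normalized polynomial of degree at most $D/|\Gamma|$, whose nonconstant coefficients are the new variables with seat $\{j\}$. For $\delta>0$, substitute for $u_1,\dots,u_D$ the polynomials defined by
\[
    \prod_{j\in\Gamma}G_j=\Phi+\delta\sum_{a=1}^Du_aX^a\,.
\]
No $u_a$ occurs in a form $\xi_t$, and the condition on monomials is preserved, so the result is a system. For small $\delta$, the right-hand side has $D$ distinct real roots at every regular solution of $\Sigma$. By Lemma~\ref{lem: factorization}, each such solution lifts to $D!/((D/|\Gamma|)!)^{|\Gamma|}$ regular solutions of $\Sigma'$. By Lemma~\ref{lem: multinomial}, this number is at least $(D+1)^{-n}|\Gamma|^D$.
\end{proof}

\begin{lemma}\label{lem: merge}
Let $\Gamma\subsetneq\kn$ be the disjoint union of nonempty sets $\Gamma_1,\dots,\Gamma_r$. For each $k$, let $\varphi_{k,1}=\dots=\varphi_{k,D_k}=0$ be equations of $\Sigma$ with scope $\Gamma_k$ that involve no slacks, where $D_k=D|\Gamma_k|/|\Gamma|$. One can replace them by $D$ equations with scope $\Gamma$, so that the new system $\Sigma'$ satisfies $\wt(\Sigma')\ge(D+1)^{-n}\wt(\Sigma)$.
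\end{lemma}
\begin{proof}
With $\Phi$ as above, the new equations compare the coefficients of $X,\dots,X^D$ in
\[
    \prod_{k=1}^r\Big(1+\delta^{-1}\sum_{a=1}^{D_k}\varphi_{k,a}X^a\Big)=\Phi\,.
\]
They satisfy the condition on monomials because the $\Gamma_k$ are disjoint. Fix a factorization $\Phi=\prod_k(1+\sum_aF_{k,a}X^a)$ with degrees $D_k$. Replace the old equations by $\varphi_{k,a}=\delta F_{k,a}$. For small $\delta$, every regular solution of $\Sigma$ deforms to a regular solution of this perturbed system. By Lemma~\ref{lem: factorization}, the deformed point is a regular solution of $\Sigma'$. Different factorizations give different points. Hence $N(\Sigma')\ge\binom{D}{D_1,\dots,D_r}N(\Sigma)$, and Lemma~\ref{lem: multinomial} with $w_k=|\Gamma_k|$ finishes the proof.
\end{proof}

\subsection{A lower bound for the growth rate}

\begin{proposition}\label{prop: transfer}
Let $\Sigma$ be a system with $B\ge1$ sites, all belonging to player $0$, and with $E$ equations. Suppose that $E_0$ of the equations involve no slacks and have scope $\{0,\dots,k-1\}$, where $1\le k\le n-1$, and that the others have scopes of size $n-1$. If $E+E_0\le B$, then
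\[
    \gamma_n\ge(n-1)\,\wt(\Sigma)^{1/B}\,.
\]
\end{proposition}
\begin{proof}
Let $\nu$ be a positive multiple of a fixed integer that makes all quotients below integral. Take the disjoint union of $\nu$ copies of each of the $n$ cyclic shifts of $\Sigma$. For each player $i$, add $\nu(B-E)$ variables $u$ with seat $\{i\}$, each with an \emph{idle} equation $u=0$ of scope $\{i\}$. The resulting system has $n\nu B$ variables, $\nu B$ sites per player, and weight $\wt(\Sigma)^{n\nu}$.

Write $n-1=qk+r$ with $0\le r<k$. For each player $i$, cut the list $i+1,\dots,i+n-1$ into $q$ intervals of length $k$ followed by $r$ singletons. Take $\nu E_0/q$ of the shifted distinguished equations for each interval, and $\nu E_0/(qk)$ idle equations for each singleton. Merge them by Lemma~\ref{lem: merge} into equations of scope $\kn\setminus\{i\}$. As $i$ varies, every cyclic interval of length $k$ occurs $q$ times and every singleton occurs $r$ times. So this uses all distinguished equations. It uses $\nu E_0r/(qk)\le\nu E_0\le\nu(B-E)$ idle equations of each player, so there are enough of them.

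Divide the remaining idle equations of each player equally among the other $n-1$ players. Merge those allotted to $i$ into equations of scope $\kn\setminus\{i\}$. Finally, apply Lemma~\ref{lem: split} once for each seat of size at least two, to all variables with that seat.

Call the outcome $\Sigma_\nu$. The number of operations is bounded independently of $\nu$, so $\wt(\Sigma_\nu)\ge\nu^{-O(1)}\wt(\Sigma)^{n\nu}$. All seats have size one, all scopes have size $n-1$, and the numbers of variables and equations of each type are invariant under cyclic shifts. Hence Lemma~\ref{lem: game} applies with $d=\nu B+1$, and
\[
    \mu_n(\nu B+1)\ge N(\Sigma_\nu)=(n-1)^{n\nu B}\wt(\Sigma_\nu)\ge\nu^{-O(1)}\big((n-1)^B\wt(\Sigma)\big)^{n\nu}\,.
\]
These values of $d$ form an arithmetic progression and $\mu_n$ is nondecreasing. The claim follows.
\end{proof}

\section{Chains of conics}\label{sec: conics}

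Fix $K\ge1$, put $B\coloneqq(2n-1)K$, and let $Z>1$ be a real parameter. We define a system $\Sigma_K$ with sites $\kt_0=[B]$. Its variables are $x_1,\dots,x_{2K}$ with seat $\{0\}$ and $z_1,\dots,z_K$ with seat $\{1\}$. Set $x_0\coloneqq z_0\coloneqq1$. The affine forms are
\[
    \xi_t\coloneqq\sum_{a\text{ even}}Z^{2ta}x_a-3\sum_{a\text{ odd}}Z^{2ta}x_a\qquad\text{for }t\in[B]\,,
\]
where $0\le a\le 2K$. There are $2K$ equations with scope $\{0,1\}$,
\begin{equation}\label{eq: conics}
    x_{2r-1}z_r=x_{2r-2}z_{r-1}\,,\qquad x_{2r}z_r=x_{2r-1}z_{r-1}\qquad\text{for }r\in[K]\,,
\end{equation}
and $K$ equations with scope $\kn\setminus\{0\}$,
\begin{equation}\label{eq: moments}
    z_j=\sum_{t=1}^BZ^{(2t-1)j}s_t\qquad\text{for }0\le j\le K-1\,.
\end{equation}
Where all $z_r$ are nonzero, \eqref{eq: conics} forces each triple $(x_{2r-2},x_{2r-1},x_{2r})$ to lie on a conic.

\begin{example}\label{ex: one conic}
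Let $K=1$ and $Z=3$. Then \eqref{eq: conics} says $x_1=1/z_1$ and $x_2=1/z_1^2$, so $\xi_t=1-3y+y^2$ with $y=9^t/z_1$. This vanishes for $y=(3\pm\sqrt5)/2$. The ratio of these two roots is less than $9$, so all other forms $\xi_{t'}$ are positive at both points. Equation \eqref{eq: moments} then gives $s_t=1$. Thus the conic meets each of the $B$ facets of the region $\{\xi_t\ge0\text{ for all }t\}$ twice, and there are $2B$ solutions.
\end{example}

\begin{lemma}\label{lem: conics}
Let $Z$ be sufficiently large. For every $K$-element subset $U\subseteq[B]$, the system $\Sigma_K$ has at least $2^K$ regular solutions whose set of unused sites is $U$.
\end{lemma}
\begin{proof}
Write $U=\{t_1<\dots<t_K\}$. On the region where all $z_r$ are positive, the equations \eqref{eq: conics} are triangular in $x$ and determine $x$ as a function of $z$. Introduce positive coordinates $y_1,\dots,y_K$ by
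\[
    \rho_r\coloneqq z_r/z_{r-1}=Z^{2t_r}/y_r\,.
\]
The terms $m_a(t)\coloneqq Z^{2ta}x_a$ are positive and satisfy
\[
    m_a(t)/m_{a-1}(t)=y_rZ^{2(t-t_r)}\qquad\text{for }a\in\{2r-1,2r\}\,.
\]
Consequently,
\[
    \xi_{t_r}/m_{2r-2}(t_r)=1-3y_r+y_r^2+Z^{-2}\eta_r\,,
\]
where $\eta_r$ is a polynomial in $Z^{-1}$ and $y_1^{\pm1},\dots,y_K^{\pm1}$. At $Z^{-1}=0$, the right-hand sides have $2^K$ nondegenerate positive common zeros. By the implicit function theorem, these persist for large $Z$.

Next let $t\notin U$, and let $r$ be the number of elements of $U$ below $t$. Then $m_{2r}(t)$ dominates all other terms, and $\xi_t/m_{2r}(t)=1+O(Z^{-2})$. So $\xi_t>0$.

It remains to solve \eqref{eq: moments} with $s_t=0$ for $t\notin U$. Put $\omega_r\coloneqq Z^{2t_r-1}$ and $s_{t_r}=\sigma_rz_{r-1}\omega_r^{1-r}$. After division by $z_j$, the $j$-th equation reads $\sum_rA_{j,r}\sigma_r=1$, where
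\[
    A_{j,r}=\frac{z_{r-1}}{z_j}\,\omega_r^{\,j-r+1}=
    \begin{cases}
        \prod_{k=r}^{j}\omega_r/\rho_k&\text{if }j\ge r\,,\\
        1&\text{if }j=r-1\,,\\
        \prod_{k=j+1}^{r-1}\rho_k/\omega_r&\text{if }j\le r-2\,.
    \end{cases}
\]
Every factor in these products is $O(Z^{-1})$. Thus the matrix $(A_{j,r})$ tends to the identity, and the unique solution has all $\sigma_r>0$. The Jacobian of the whole system is block triangular with invertible diagonal blocks, so the solutions are regular.
\end{proof}

\begin{theorem}\label{thm: half}
For every $n\ge3$, we have $\gamma_n\ge n-\frac12$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem: conics}, and by Lemma~\ref{lem: multinomial} with $(w_1,w_2)=(1,2n-2)$,
\[
    \wt(\Sigma_K)\ge\frac{2^K\binom BK}{2^{2K}(n-1)^K}=\frac{\binom BK}{(2n-2)^K}\ge\frac1{B+1}\Big(\frac{2n-1}{2n-2}\Big)^{B}\,.
\]
We have $E=3K$ and $E_0=2K$, so $E+E_0=5K\le B$ because $n\ge3$. Proposition~\ref{prop: transfer} with $k=2$ gives $\gamma_n\ge(n-\frac12)(B+1)^{-1/B}$. Now let $K\to\infty$.
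\end{proof}

\section{The growth rate for many players}\label{sec: many}

\subsection{Roadmap for the construction}

The system $\Sigma_K$ loses a factor of two in weight for each unused site, and this is the source of the $\frac12$ in Theorem~\ref{thm: half}. By Lemmas~\ref{lem: multinomial} and \ref{lem: factorization}, there is an operation that loses almost nothing: factoring a real-rooted polynomial among several seats, with degrees proportional to their sizes. Its drawback is that we must accept most of the factorizations, so each seat receives an essentially random set of roots.

We use this operation twice. First, the slacks of player $0$ determine a polynomial that is factored among groups of opponents. Each group can read from its factor whether a certain test set contains an unused site (Section~\ref{subsec: reading}). Products of these readings identify the set $U$ of unused sites. Second, they select a polynomial $Q_U$, of which player $0$ receives a factor. Most factors place player $0$ on the correct face (Section~\ref{subsec: faces}). Section~\ref{subsec: assembling} closes the loop and computes the weight.

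Throughout this section, $n$ is larger than a suitable absolute constant, and
\[
    K\coloneqq\lfloor n^{1/23}\rfloor\,,\qquad g\coloneqq K^3\,,\qquad m\coloneqq K^{16}\,,\qquad T\coloneqq gm=K^{19}\,,\qquad b\coloneqq nK\,.
\]
The sites are the pairs $(\ell,t)\in[g]\times[b]$. They form $g$ \emph{blocks} of size $b$, and $B\coloneqq gb$. Each block will contain exactly $K$ unused sites. Let $\ku$ be the set of $K$-element subsets of $[b]$. We will apply Chebyshev's inequality to hypergeometric random variables, whose variance is at most their mean.

The first lemma is the standard random construction of a superimposed code in the sense of \cite{KS64}.

\begin{lemma}\label{lem: tests}
There are sets $S_1,\dots,S_g\subseteq[b]$ such that the map $\beta\colon\ku\to\{0,1\}^g$ is injective, where $\beta_k(U)\coloneqq1$ if $U\cap S_k\ne\emptyset$ and $\beta_k(U)\coloneqq0$ otherwise.
\end{lemma}
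\begin{proof}
Put each element into each $S_k$ independently with probability $1/(2K)$. For $U\in\ku$ and $t\notin U$, a given $S_k$ contains $t$ and misses $U$ with probability at least $1/(4K)$. The probability that some pair $(U,t)$ is separated by no $S_k$ in this way is at most $b^{K+1}e^{-K^2/4}<1$.
\end{proof}

\subsection{Reading the unused sites}\label{subsec: reading}

Divide the opponents of player $0$ into the groups
\[
    A_k\coloneqq\{(k-1)m+1,\dots,km\}\quad\text{for }k\in[g]\,,\qquad A_0\coloneqq\{T+1,\dots,n-1\}\,.
\]
Let $M\coloneqq(n-1)g$ and $J\coloneqq2\lfloor(n-1)/(2g)\rfloor$. We encode a pair $(\ell,k)\in[g]^2$, consisting of a block and a test, by $\nu\coloneqq(\ell-1)g+k\in[g^2]$. Define
\[
    I_\nu\coloneqq\{(\nu-1)J+1,\dots,\nu J\}\,,\qquad\sigma_\nu\coloneqq\sum_{t\in S_k}s_{\ell,t}\,.
\]
Since $g^2J\le M$, these intervals lie in $[M]$. Let $I_{g^2+1}$ be the rest of $[M]$. For $j\in I_\nu$, set $\lambda_j\coloneqq5\nu$. Let $\Lambda>1$ be a real parameter, and put
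\[
    \theta_j\coloneqq2\min\{j-(\nu-1)J,\ \nu J-j\}\,,\qquad v_j\coloneqq1+\sigma_\nu\Lambda^{\theta_j}
\]
if $\nu\le g^2$ and $(\nu-1)J<j<\nu J$. For all other $j\in\{0,\dots,M\}$, put $\theta_j\coloneqq0$ and $v_j\coloneqq1$. The normalized polynomial
\[
    P(X)\coloneqq\sum_{j=0}^M(3K)^{-j^2}\Lambda^{-(\lambda_1+\dots+\lambda_j)}\,v_j\,X^j
\]
has coefficients that are affine in the slacks.

For $0\le k\le g$, let $R_k=\sum_aR_{k,a}X^a$ be a normalized polynomial of degree at most $g|A_k|$. These degrees add up to $M$. For $\nu=(\ell-1)g+k$, let
\[
    \alpha_\nu\coloneqq\Big\lceil\frac{(\nu-\frac34)Jm}{n-1}\Big\rceil\in[gm]\,,\qquad e^{(0)}_{\ell,k}\coloneqq R_{k,\alpha_\nu-1}\,,\qquad e^{(1)}_{\ell,k}\coloneqq\Lambda^{5\nu-1}R_{k,\alpha_\nu}\,.
\]
The \emph{selector} of $U\in\ku$ in block $\ell$ is
\[
    e_{\ell,U}\coloneqq\prod_{k=1}^ge^{(\beta_k(U))}_{\ell,k}\,.
\]

Now fix $U_1,\dots,U_g\in\ku$. Set $s_{\ell,t}=0$ for $t\notin U_\ell$, and let $s\in\bR^{gK}$ be the vector of the remaining slacks. By a \emph{unit} we mean a real analytic function of $(s,\Lambda^{-1})$ near $(\bone,0)$ that is positive at this point.

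\begin{lemma}\label{lem: reading}
For $s$ near $\bone$ and $\Lambda$ large, $P$ has $M$ distinct negative roots $-\rho_1>\dots>-\rho_M$. Moreover, at least half of the ordered partitions $(C_0,\dots,C_g)$ of $[M]$ with $|C_k|=g|A_k|$ have the following property. If $R_k=\prod_{j\in C_k}(1+X/\rho_j)$ for all $k$, then all selectors are positive, and for each $\ell$ and each $U\ne U_\ell$ the ratio $e_{\ell,U}/e_{\ell,U_\ell}$ is a unit times a positive integer power of $\Lambda^{-1}$.
\end{lemma}
\begin{proof}
Write $\beta_\nu\coloneqq\beta_k(U_\ell)$ and $\beta_{g^2+1}\coloneqq0$. If $\nu\le g^2$ and $\beta_\nu=0$, then $\sigma_\nu$ vanishes identically. If $\beta_\nu=1$, then $1\le\sigma_\nu\le K$ at $s=\bone$. Hence the coefficient of $X^j$ in $P$ is
\[
    (3K)^{-j^2}\kappa_j\,\Lambda^{-(\lambda'_1+\dots+\lambda'_j)}\,,
\]
where $\kappa_j$ is either $1$ or $\sigma_\nu+\Lambda^{-\theta_j}$, a unit with value in $[1,K]$ at $(\bone,0)$, and
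\[
    \lambda'_j\coloneqq\begin{cases}5\nu-2\beta_\nu&\text{if $j$ is in the first half of $I_\nu$,}\\5\nu+2\beta_\nu&\text{if $j$ is in the second half of $I_\nu$.}\end{cases}
\]
The sequence $(\lambda'_j)$ is nondecreasing. Let $\{j_0+1,\dots,j_1\}$ be a maximal interval on which it has a constant value $\lambda$. After multiplication by a power of $\Lambda$, the expression $P(\Lambda^\lambda Y)$ is a polynomial in $Y$, $s$ and $\Lambda^{-1}$. At $(\bone,0)$ it specializes to $\sum_{j=j_0}^{j_1}c_jY^j$, where $c_j=(3K)^{-j^2}\kappa_j(\bone,0)$. We have $c_j^2\ge9c_{j-1}c_{j+1}$. Kurtz's criterion \cite{Kur92} states that a polynomial with positive coefficients satisfying $c_j^2>4c_{j-1}c_{j+1}$ has only simple real roots. So the specialization has $j_1-j_0$ simple negative roots. Applying the implicit function theorem to all these intervals, we obtain $M$ distinct negative roots of $P$, and $\rho_j$ is $\Lambda^{\lambda'_j}$ times a unit.

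The coefficient $R_{k,a}$ is the $a$-th elementary symmetric function of the positive numbers $1/\rho_j$ with $j\in C_k$. Thus $R_{k,a}/R_{k,a-1}$ is a unit times $\Lambda^{-\lambda'_j}$, where $j$ is the $a$-th smallest element of $C_k$. Call a partition \emph{good} if, for all $\nu=(\ell-1)g+k$, the $\alpha_\nu$-th smallest element of $C_k$ lies in the first half of $I_\nu$. For a good partition,
\[
    e^{(1)}_{\ell,k}\big/e^{(0)}_{\ell,k}=\Lambda^{2\beta_k(U_\ell)-1}\cdot\text{unit}\,.
\]
So $e_{\ell,U}/e_{\ell,U_\ell}$ is a unit times $\Lambda^{-h}$, where $h$ is the Hamming distance between $\beta(U)$ and $\beta(U_\ell)$. By Lemma~\ref{lem: tests}, $h\ge1$ for $U\ne U_\ell$.

It remains to count good partitions. The condition for $\nu$ says that
\[
    \big|C_k\cap[(\nu-1)J]\big|<\alpha_\nu\le\big|C_k\cap[(\nu-\tfrac12)J]\big|\,.
\]
For a uniformly random partition and $k\ge1$, the size of $C_k\cap[j]$ is hypergeometric with mean $jm/(n-1)\le gm$. The number $\alpha_\nu$ lies between the two relevant means, at distance at least $Jm/(4(n-1))-1\ge m/(5g)$ from each. Hence one of the $2g^2$ inequalities fails with probability at most
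\[
    2g^2\cdot gm\cdot\frac{25g^2}{m^2}=\frac{50}{K}\le\frac12\,.\qedhere
\]
\end{proof}

\subsection{Reaching every face}\label{subsec: faces}

Put $H\coloneqq2K^3(T+1)$, and $a_r\coloneqq(2r-1)K^3$ for $r\in[K]$. For a real parameter $Z>H$ and $U\in\ku$, the normalized polynomial
\[
    Q_U(X)\coloneqq\prod_{t\in U}\prod_{j=1}^H\Big(1+\frac{X}{jZ^t}\Big)
\]
has $KH$ distinct negative roots. They form $K$ clusters of $H$ roots each. For a normalized polynomial $x=\sum_ax_aX^a$ of degree at most $2K^4$ and a vector $p\in\bR^K$, define
\[
    \xi_t(x,p)\coloneqq x(Z^t)-\sum_{r=1}^Kp_rZ^{ta_r}\qquad\text{for }t\in[b]\,.
\]

\begin{lemma}\label{lem: faces}
Let $Z$ be sufficiently large and let $U\in\ku$. At least half of the $\binom{KH}{2K^4}$ normalized divisors $x$ of $Q_U$ of degree $2K^4$ have the following property. The linear equations $\xi_t(x,p)=0$ for $t\in U$ have a unique solution $p$, and it satisfies $\xi_t(x,p)>0$ for all $t\notin U$.
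\end{lemma}
\begin{proof}
Write $U=\{t_1<\dots<t_K\}$ and order the roots by absolute value. For a uniformly random divisor $x$, let $N_r$ be the number of its roots in the first $r$ clusters. This is hypergeometric with mean $2rK^3\le2K^4$. With probability at least $1-K\cdot2K^4/K^6\ge\frac12$, we have $|N_r-2rK^3|<K^3$ for all $r$. Fix such a choice of roots. Then $N_{r-1}<a_r<N_r$, so the roots of $x$ numbered $a_r$ and $a_r+1$ both lie in the $r$-th cluster.

In what follows, implied constants do not depend on $Z$. All coefficients of $x$ are positive. If the $a$-th root of $x$ lies in the $r$-th cluster, then $x_a/x_{a-1}\asymp Z^{-t_r}$. Consider
\[
    A_{t,r}\coloneqq\frac{x_{a_r}Z^{ta_r}}{x(Z^t)}\in(0,1]\,.
\]
For $t=t_r$, the terms $x_aZ^{ta}$ increase up to $a=a_r$ and decrease afterwards, up to constant factors. So $A_{t_r,r}\asymp1$. For $t>t_r$, comparison with the term of index $a_r+1$ gives $A_{t,r}=O(Z^{-1})$. For $t<t_r$, comparison with the term of index $a_r-1$ gives the same.

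Substituting $p_r=y_rx_{a_r}$, we get $\xi_t/x(Z^t)=1-\sum_rA_{t,r}y_r$. The rows $t\in U$ form a diagonal matrix with entries $\asymp1$, up to an error $O(Z^{-1})$. So the equations have a unique solution $y$, and it is bounded. For $t\notin U$, it follows that $\xi_t/x(Z^t)=1-O(Z^{-1})>0$.
\end{proof}

\subsection{The system and its weight}\label{subsec: assembling}

Fix $Z$ as in Lemma~\ref{lem: faces}; the parameter $\Lambda$ is chosen afterwards. The system $\Sigma$ has the variables listed in Table~\ref{table: variables}. Here $x^{(\ell)}$ is a normalized polynomial of degree at most $2K^4$, and $V^{(\ell)}$ is an arbitrary polynomial of degree at most $2K^4T$.

\begin{table}[htbp]
\centering
\begin{tabular}{lll}
\toprule
Variables & Number & Seat\\
\midrule
nonconstant coefficients of $R_k$, for $0\le k\le g$ & $g|A_k|$ each & $A_k$\\
$h_{\ell,r}$, for $\ell\in[g]$ and $r\in[K]$ & $gK$ & $\{T+1,\dots,n-2\}$\\
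coefficients of $V^{(\ell)}$, for $\ell\in[g]$ & $2K^4T+1$ each & $\{1,\dots,T\}$\\
nonconstant coefficients of $x^{(\ell)}$, for $\ell\in[g]$ & $2K^4$ each & $\{0\}$\\
entries of $p^{(\ell)}\in\bR^K$, for $\ell\in[g]$ & $K$ each & $\{0\}$\\
\bottomrule
\end{tabular}
\smallskip
\caption{The variables of $\Sigma$.}
\label{table: variables}
\end{table}

The site $(\ell,t)$ of player $0$ carries the affine form $\xi_t(x^{(\ell)},p^{(\ell)})$. The equations are, for $\ell\in[g]$ and $r\in[K]$,
\begin{align}
    R_0R_1\cdots R_g&=P&&\text{with scope }\kn\setminus\{0\}\,,\label{eq: A}\\
    h_{\ell,r}&=\sum_{t=1}^bt^rs_{\ell,t}&&\text{with scope }\kn\setminus\{0\}\,,\label{eq: B}\\
    \sum_{U\in\ku}e_{\ell,U}\Big(h_{\ell,r}-\sum_{t\in U}t^r\Big)&=0&&\text{with scope }\kn\setminus\{n-1\}\,,\label{eq: C}\\
    x^{(\ell)}V^{(\ell)}&=\sum_{U\in\ku}e_{\ell,U}\,Q_U&&\text{with scope }\{0,\dots,T\}\,.\label{eq: D}
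\end{align}
In \eqref{eq: A} we compare the $M$ nonconstant coefficients, and in \eqref{eq: D} all $KH+1$ coefficients. Each selector contains at most one variable from each of the disjoint seats $A_1,\dots,A_g\subseteq\{1,\dots,T\}$, so the condition on monomials holds. The number of equations and the number of variables both equal
\[
    E=M+2gK+g(KH+1)\,.
\]
Thus $\Sigma$ is a system in the sense of Definition~\ref{def: system}.

\begin{lemma}\label{lem: count}
For sufficiently large $\Lambda$,
\[
    N(\Sigma)\ge\binom bK^{g}\cdot\frac12\binom{M}{g|A_0|,\dots,g|A_g|}\cdot\bigg(\frac12\binom{KH}{2K^4}\bigg)^{g}\,.
\]
\end{lemma}
\begin{proof}
Choose sets $U_1,\dots,U_g\in\ku$, a partition as in Lemma~\ref{lem: reading}, and for each $\ell$ a divisor of $Q_{U_\ell}$ as in Lemma~\ref{lem: faces}. We construct a regular solution whose unused sites in block $\ell$ are $U_\ell$. There are finitely many choices, so one value of $\Lambda$ will serve for all of them.

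Set $s_{\ell,t}=0$ for $t\notin U_\ell$. Then \eqref{eq: A}--\eqref{eq: C} form a square system in the coefficients of the $R_k$, the $h_{\ell,r}$, and the vector $s\in\bR^{gK}$ of remaining slacks. By Lemmas~\ref{lem: factorization} and \ref{lem: reading}, the chosen partition solves \eqref{eq: A} for the $R_k$ as functions of $s$ near $\bone$, with invertible Jacobian. Equation \eqref{eq: B} determines the $h_{\ell,r}$. Substitute both into \eqref{eq: C} and divide by $e_{\ell,U_\ell}$. By Lemma~\ref{lem: reading}, the result is
\[
    \sum_{t\in U_\ell}t^r(s_{\ell,t}-1)+\Lambda^{-1}\eta_{\ell,r}(s,\Lambda^{-1})=0\qquad\text{for }\ell\in[g],\ r\in[K]\,,
\]
where $\eta_{\ell,r}$ is analytic near $(\bone,0)$. The matrices $(t^r)_{r\in[K],\,t\in U_\ell}$ are invertible. So for large $\Lambda$ there is a nondegenerate solution $s=\bone+O(\Lambda^{-1})$. In particular, these slacks are positive.

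At this point, the right-hand side of \eqref{eq: D} equals $c_\ell\widetilde Q_\ell$, where $c_\ell=\sum_Ue_{\ell,U}>0$, and $\widetilde Q_\ell$ is normalized and tends to $Q_{U_\ell}$ as $\Lambda\to\infty$. The constant terms give $V^{(\ell)}(0)=c_\ell$. By Lemma~\ref{lem: factorization}, the other coefficients have a nondegenerate solution in which $x^{(\ell)}$ tends to the chosen divisor of $Q_{U_\ell}$. The property in Lemma~\ref{lem: faces} is an open condition on $x$. Hence the equations $\xi_t(x^{(\ell)},p^{(\ell)})=0$ for $t\in U_\ell$ determine $p^{(\ell)}$, and the forms at the other sites are positive.

The full Jacobian is block triangular with invertible diagonal blocks, so the solution is regular. It determines the sets $U_\ell$, the partition and the divisors. Therefore different choices give different solutions.
\end{proof}

\begin{theorem}\label{thm: sharp}
There is an absolute constant $C$ such that $n-Cn^{-1/23}\log n\le\gamma_n\le n$ for all $n\ge3$.
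\end{theorem}
\begin{proof}
The upper bound is \eqref{eq: upper bound}. For the lower bound, we may assume that $n$ is large. By Lemma~\ref{lem: count} and Definition~\ref{def: weight}, we have $\wt(\Sigma)\ge W_1W_2W_3W_4$, with one factor for each of \eqref{eq: A}--\eqref{eq: D}:
\begin{align*}
    W_1&\coloneqq\frac12\binom{M}{g|A_0|,\dots,g|A_g|}\frac{\prod_{k=0}^g|A_k|^{g|A_k|}}{(n-1)^M}\ge\frac1{2(M+1)^{g}}\,,\\
    W_2&\coloneqq\binom bK^{g}\frac{1}{(n-1)^{gK}}\ge\frac1{(b+1)^{g}}\Big(\frac n{n-1}\Big)^{B}\,,\\
    W_3&\coloneqq\Big(\frac{n-2-T}{n-1}\Big)^{gK}\ge\frac1{2^{g}}\,,\\
    W_4&\coloneqq\bigg(\frac12\binom{KH}{2K^4}\frac{T^{2K^4T+1}}{(T+1)^{KH+1}}\bigg)^{g}\ge\frac1{(4(KH+1))^{g}}\,.
\end{align*}
The bounds on $W_1$, $W_2$ and $W_4$ follow from Lemma~\ref{lem: multinomial} with the weights $(|A_0|,\dots,|A_g|)$, $(1,n-1)$ and $(1,T)$, respectively. The bound on $W_3$ holds because $KT=K^{20}=o(n)$. We have $M+1\le n^2$, $b+1\le n^2$ and $KH\le4K^{23}\le4n$. Thus
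\[
    \wt(\Sigma)\ge n^{-7g}\Big(\frac n{n-1}\Big)^{B}\,.
\]
The equations \eqref{eq: D} involve no slacks, and there are $E_0=g(KH+1)$ of them. All other scopes have size $n-1$. Moreover, $E+E_0\le12gn\le gnK=B$. Proposition~\ref{prop: transfer} with $k=T+1$ now gives
\[
    \gamma_n\ge n\cdot n^{-7g/B}=n\exp\Big(-\frac{7\log n}{nK}\Big)\ge n-\frac{7\log n}{K}\,.\qedhere
\]
\end{proof}

We close by comparing the number of all equilibria with the number of totally mixed ones.

\begin{corollary}\label{cor: ratio}
For every $n\ge3$, we have $\mu_n(d)\ge e^{d/2}\,c(d,\dots,d)$ for all large $d$. For every $\varepsilon>0$, there is an $n_0$ such that, for each $n\ge n_0$ and all sufficiently large $d$,
\[
    e^{(1-\varepsilon)d}\le\frac{\mu_n(d)}{c(d,\dots,d)}\le e^{(1+\varepsilon)d}\,.
\]
\end{corollary}
\begin{proof}
Recall that $c(d,\dots,d)=(n-1)^{nd-O(\log d)}$ for fixed $n$. The first claim follows from Theorem~\ref{thm: half}, since $n\log\frac{2n-1}{2n-2}>\frac12$. The second follows from Theorem~\ref{thm: sharp} and \eqref{eq: upper bound}, since $n\log\frac{\gamma_n}{n-1}$ and $n\log\frac n{n-1}$ both tend to $1$.
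\end{proof}

\begin{remark}
We have not optimized the exponent $1/23$. For fixed $n$, a selector can multiply only boundedly many readings, which limits the block size in Section~\ref{sec: many}. Our method therefore does not decide whether $\gamma_n=n$ for some $n\ge3$. The first open case is $\frac52\le\gamma_3\le3$.
\end{remark}

\end{document}
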